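\documentclass[10pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{uremark}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Qsym}{\mathrm{QSym}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Min}{\operatorname{Min}}

\begin{document}

\title{Short Proofs of Luoto's Theorems on\\ Quasisymmetric Functions of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luoto proved that every decomposition, modulo products, of the quasisymmetric
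function of a connected rank two matroid into functions of the same kind is
realized by a decomposition of its base polytope. His proof rests on a
$\bZ$-basis of $\Qsym$ constructed for the purpose. A short proof is given that
does not use this basis: the coproduct counts the parallelism classes, and a
greedy rule then cuts off the cells one at a time. The basis is treated
separately. Its nonnegative structure constants, its grading by rank, and the
nonnegative expansion of matroid functions are all read off from one volume
computation, which also gives the coefficients explicitly.
\end{abstract}

\section{Introduction}

In this paper we give short proofs of the results of Luoto \cite{luoto} on the
quasisymmetric function $F(M)$ that Billera, Jia, and Reiner \cite{bjr} attach
to a matroid $M$. A decomposition of the base polytope of $M$ yields an additive
decomposition of $F(M)$ modulo products. The main result of \cite{luoto} is a
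converse in rank two (Theorem \ref{thm:geom} below), which settles
\cite[Question 7.10]{bjr}. On the way to it, Luoto constructs a $\bZ$-basis
$\{N_\alpha\}$ of $\Qsym$ that has nonnegative structure constants, is graded by
rank, and expands $F(M)$ nonnegatively (Theorems \ref{thm:basis},
\ref{thm:product}, and \ref{thm:matroid}). We prove all four theorems in full.

The only earlier proof of the rank two theorem known to us is Luoto's. It
establishes the basis and its grading, expands the function of each rank two
matroid, determines the subspace spanned by products, and proves an injectivity
statement. It then merges pairs of cells inductively, with a separate argument
for classes containing half of the ground set. We need none of these steps.
There are linear functionals $\varphi_k$ that count the parallelism classes of
size $k$, and $\varphi_k=\varphi_{n-k}$ on products of degree $n$. The resulting
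equations show that a summand with the largest class can be cut off at once.
Injectivity becomes a consequence of the theorem.

The functionals have a history. Liu and Weselcouch \cite{lw} use a functional
that vanishes on products and detects posets with a unique minimal element.
Penaguiao and Rehberg \cite{pr} use it, in noncommuting variables, to detect
chains of flats. Lemma \ref{lem:theta} is essentially their calculation, and
Lemma \ref{lem:phi}(b) is a commutative version of their result for chains of
length two. Cutting rank two polytopes by hyperplanes goes back to Kapranov
\cite[\S 1.3]{kapranov}. What we add is the use of the symmetry
$\varphi_k=\varphi_{n-k}$ and the greedy rule of Lemma \ref{lem:greedy}.

The positivity properties of the basis are proved in \cite{luoto} by grouping
linear extensions according to ordered set partitions. Noncommutative versions,
also indexed by ordered set partitions, are due to Aval, F\'eray, Novelli, and
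Thibon \cite{afnt} and to F\'eray \cite{feray}. Here the grouping is replaced by
one volume computation, modeled on Stanley's triangulation of the order polytope
\cite{stanley-polytopes} and on the shuffle rule for iterated integrals
\cite{ree}.

\bigskip
After the background in Section \ref{sec:prelims}, the paper falls into two
independent parts. The first concerns the basis, which is defined in Section
\ref{sec:basis}. Section \ref{sec:volume} contains the volume formula and the
product rule, and Section \ref{sec:matroids} applies the formula to matroids.
The second part, Section \ref{sec:rank2}, proves the rank two theorem and uses
only Sections \ref{sec:prelims} and \ref{sec:FM}. Section \ref{sec:observations}
relates our formulas to other work.

\section{Preliminaries}\label{sec:prelims}

\subsection{Compositions}

For a composition $\alpha=(\alpha_1,\ldots,\alpha_m)$ we write $\ell(\alpha)=m$,
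$|\alpha|=\sum\alpha_i$, and $\alpha!=\prod\alpha_i!$. Its \emph{word} is
\[ w(\alpha)=1^{\alpha_1}0^{\alpha_2}1^{\alpha_3}\cdots, \]
and its \emph{rank} $r(\alpha)=\alpha_1+\alpha_3+\cdots$ is the number of ones
in that word. Every binary word that begins with $1$ is the word of exactly one
composition. For a sequence $\pi$ of distinct integers, $C(\pi)$ is the
composition listing the lengths of its maximal increasing runs. Partitions are
regarded as multisets, and $m_k(\lambda)$ is the multiplicity of $k$ in
$\lambda$.

\subsection{Quasisymmetric functions}

Coefficients are rational unless stated otherwise. The algebra $\Qsym$ has the
monomial basis
$\xx^\alpha=\sum_{i_1<\cdots<i_m}x_{i_1}^{\alpha_1}\cdots x_{i_m}^{\alpha_m}$
and the fundamental basis $L_\alpha=\sum_{\beta\text{ refines }\alpha}\xx^\beta$.
Both are $\bZ$-bases for the functions with integer coefficients \cite{gessel}.
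Let $\frakm$ be the ideal of functions without constant term, and let
$\overline f$ be the image of $f$ in $\Qsym/\frakm^2$.

The coproduct $\Delta:\Qsym\to\Qsym\otimes\Qsym$ evaluates a function on the
ordered alphabet $x_1<x_2<\cdots<y_1<y_2<\cdots$. It is an algebra morphism, and
\begin{equation}\label{eqn:primitive}
\Delta f\in f\otimes1+1\otimes f+\frakm\otimes\frakm\qquad(f\in\frakm).
\end{equation}

\subsection{Posets and $P$-partitions}

A \emph{labeled poset} $P$ is a partial order on a finite subset of
$\bP=\{1,2,\ldots\}$. Let $\cL(P)$ be its set of linear extensions and $\Min(P)$
its set of minimal elements. A \emph{$P$-partition} is a map $\sigma:P\to\bP$
such that $\sigma(p)\le\sigma(p')$ whenever $p'$ covers $p$, with strict
inequality if $p>p'$ as integers. Put $x_\sigma=\prod_p x_{\sigma(p)}$. The
function $F(P)$ is given by either of the following sums, which are equal by the
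fundamental theorem on $P$-partitions \cite{gessel}, \cite[\S 7.19]{ec2}:
\begin{equation}\label{eqn:FP}
F(P)=\sum_{\pi\in\cL(P)}L_{C(\pi)}=\sum_{P\text{-partitions }\sigma}x_\sigma .
\end{equation}
The second sum shows that $F$ takes disjoint unions to products.

We call $P$ \emph{strictly labeled} if $p<_Pp'$ implies $p>p'$. Its
$P$-partitions are then the strictly increasing maps. Recording which elements
are sent to the first of the two alphabets gives
\begin{equation}\label{eqn:coproduct}
\Delta F(P)=\sum_{\text{order ideals }I}F(I)\otimes F(P-I).
\end{equation}

\section{The basis}\label{sec:basis}

\begin{definition}[{\cite[Definition 3.1]{luoto}}]
Let $P_\alpha$ be the ordinal sum $A_1\oplus\cdots\oplus A_m$ of antichains with
$|A_i|=\alpha_i$, labeled so that the blocks of odd index receive larger labels
than the blocks of even index. Set $N_\alpha=F(P_\alpha)$. The empty composition
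gives the function $1$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{luoto}}]\label{thm:basis}
The functions $N_\alpha$ form a $\bZ$-basis of $\Qsym$.
\end{theorem}

\begin{proof}
For a permutation $\pi$ of length $n\ge1$, let $\rho(\pi)$ be the composition
whose word has $0$ in position $i$ exactly when $i>1$ and $\pi_{i-1}>\pi_i$.
Each of $\rho(\pi)$ and $C(\pi)$ determines the other, so we may index the
fundamental basis by $\rho$.

A linear extension $\pi$ of $P_\alpha$ lists $A_1,A_2,\ldots$ in turn, each in
any order. The words of $\rho(\pi)$ and $\alpha$ agree at the first position of
every block. They agree everywhere for exactly one $\pi$, the one in which odd
blocks increase and even blocks decrease. For any other $\pi$, the first
disagreement cuts a run of $w(\alpha)$ short, so $\rho(\pi)$ precedes $\alpha$
lexicographically. Thus \eqref{eqn:FP} is a unitriangular change of basis.
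\end{proof}

\begin{uremark}
This is Luoto's argument with lexicographic order in place of refinement. The
change is needed: the linear extension $31245$ of
$P_{122}=\{3\}\oplus\{1,2\}\oplus\{4,5\}$ has $\rho=(1,1,3)$, which does not
refine $(1,2,2)$.
\end{uremark}

\section{A volume formula for $F(P)$}\label{sec:volume}

\subsection{Alternating colorings}

Call a coloring $c:P\to\{0,1\}$ of a labeled poset \emph{alternating} if
\begin{itemize}
\item all minimal elements have color $1$, and
\item every covering pair consists of one element of each color, the element of
color $1$ having the larger label.
\end{itemize}
For example, color the block $A_i$ of $P_\alpha$ by the parity of $i$. For
$\pi\in\cL(P)$, let $\alpha(\pi)$ be the composition with word
$c(\pi_1)\cdots c(\pi_n)$.

\begin{lemma}\label{lem:volume}
If $P$ has an alternating coloring, then
\[ F(P)=\sum_{\pi\in\cL(P)}\frac{N_{\alpha(\pi)}}{\alpha(\pi)!}. \]
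After like terms are collected, the coefficients are nonnegative integers.
\end{lemma}

\begin{proof}
It suffices to check the identity when the $x_i$ are nonnegative reals, all but
finitely many of them zero. For $\epsilon\in\{0,1\}$, give $\bR$ the measure
with density $x_i$ on the interval $(2i+\epsilon,\,2i+\epsilon+1)$ for each
$i\in\bP$, and density zero elsewhere. Give $\bR^P$ the product measure whose
$p$-th factor uses $\epsilon=c(p)$. This measure is carried by the disjoint cubes
\[ \prod_{p\in P}\bigl(2\sigma(p)+c(p),\;2\sigma(p)+c(p)+1\bigr),
\qquad \sigma:P\to\bP, \]
and the cube indexed by $\sigma$ has mass $x_\sigma$.

If $p'$ covers $p$, their intervals are disjoint. The interval of $p$ lies to
the left exactly when $\sigma(p)<\sigma(p')$ in the case $c(p)=1$, and exactly
when $\sigma(p)\le\sigma(p')$ in the case $c(p)=0$. Hence $F(P)$ is the measure
of the region $\{t\in\bR^P: t_p<t_{p'}\text{ whenever }p<_Pp'\}$.

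Up to a null set, this region is the disjoint union of the chambers
$t_{\pi_1}<\cdots<t_{\pi_n}$ with $\pi\in\cL(P)$. The measure of a chamber
depends only on $\alpha(\pi)$; call it $v_{\alpha(\pi)}$. So
$F(P)=\sum_\pi v_{\alpha(\pi)}$. Taking $P=P_\alpha$ gives
$N_\alpha=\alpha!\,v_\alpha$, and the identity follows. Integrality follows from
Theorem \ref{thm:basis}.
\end{proof}

\subsection{Structure constants}

Let $\sh^\nu_{\alpha,\beta}$ be the number of ways to interleave $w(\alpha)$ and
$w(\beta)$ so as to obtain $w(\nu)$. The next theorem is
\cite[Theorem 4.5]{luoto} with the constants made explicit.

\begin{theorem}\label{thm:product}
We have
\[ N_\alpha N_\beta=\sum_\nu\frac{\alpha!\,\beta!}{\nu!}\,
\sh^\nu_{\alpha,\beta}\,N_\nu . \]
The coefficients are nonnegative integers, and they vanish unless
$r(\nu)=r(\alpha)+r(\beta)$. In particular, rank defines a grading of the
algebra $\Qsym$.
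\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:volume} to the disjoint union of $P_\alpha$ and $P_\beta$,
with the labels of $P_\beta$ shifted. A linear extension is obtained by choosing
one for each summand, in $\alpha!\,\beta!$ ways, and interleaving the two.
Interleaving preserves the total number of ones.
\end{proof}

\begin{example}
Interleaving $10$ with $10$ gives $1100$ four times and $1010$ twice, so
$N_{11}^2=N_{22}+2N_{1111}$.
\end{example}

\section{Matroids}\label{sec:matroids}

\subsection{The function $F(M)$}\label{sec:FM}

Let $B$ be a base of a matroid $M$ on $E$. Define a poset $P_B$ on $E$ by
setting $e<e'$ when $e\in B$, $e'\notin B$, and $(B-e)\cup e'$ is a base, and
label it strictly. As in \cite{luoto}, we take the formula
\cite[Theorem 5.2]{bjr}
\begin{equation}\label{eqn:FM}
F(M)=\sum_{\text{bases }B}F(P_B)
\end{equation}
as the definition of $F(M)$. The elements below $e'\notin B$ are the other
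elements of its fundamental circuit. Hence $\Min(P_B)$ consists of $B$ and the
loops of $M$. It also follows from \eqref{eqn:FM} that $F$ takes direct sums to
products.

\subsection{Expansion in the basis}

\begin{theorem}[{\cite[Theorem 5.2]{luoto}}]\label{thm:matroid}
If $M$ is loopless, has rank $r$, and has $n$ elements, then $F(M)$ is a
nonnegative integer combination of the $N_\alpha$ with $|\alpha|=n$ and
$r(\alpha)=r$.
\end{theorem}

\begin{proof}
Coloring $B$ with $1$ and $E-B$ with $0$ is an alternating coloring of $P_B$ in
which $r$ elements have color $1$. Apply Lemma \ref{lem:volume} to each term of
\eqref{eqn:FM}.
\end{proof}

\section{Matroid base polytopes}\label{sec:rank2}

\subsection{Polytopes and decompositions}

The \emph{base polytope} $Q(M)\subset\bR^E$ is the convex hull of the indicator
vectors of the bases. A \emph{decomposition} of $Q(M)$ writes it as a union of
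base polytopes, any two of which meet in a common face.

A loopless rank two matroid amounts to a partition of $E$ into at least two
parallelism \emph{classes}; its bases are the pairs that meet two classes. The
class sizes form a partition $\lambda$ of $n=|E|$, the \emph{type} of the
matroid, and $M_\lambda$ denotes any matroid of this type. It is connected
exactly when $\ell(\lambda)\ge3$.

Write $u(A)=\sum_{e\in A}u_e$. By Edmonds' theorem \cite{edmonds}, $Q(M)$
consists of the $u\ge0$ with $u(E)=\operatorname{rank}E$ and
$u(A)\le\operatorname{rank}A$ for all $A\subseteq E$. For a loopless matroid of
rank two this reads
\begin{equation}\label{eqn:Q}
Q(M)=\{u\ge0:\ u(E)=2,\ \ u(C)\le1\text{ for every class }C\}.
\end{equation}

Let $A$ be a nonempty proper subset of $E$ that is a union of classes. Form
$M^+$ from $M$ by merging the classes outside $A$ into one, and form $M^-$ by
merging the classes inside $A$. By \eqref{eqn:Q},
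\begin{equation}\label{eqn:cut}
Q(M^+)=Q(M)\cap\{u(A)\ge1\},\qquad Q(M^-)=Q(M)\cap\{u(A)\le1\}.
\end{equation}

\subsection{The rank two theorem}

Apart from its last sentence, the following is \cite[Theorem 6.2]{luoto}.

\begin{theorem}\label{thm:geom}
Let $\lambda$ and the members of a finite multiset $J$ be partitions of $n$ with
at least three parts, and suppose that
\begin{equation}\label{eqn:relation}
\overline{F(M_\lambda)}=\sum_{\mu\in J}\overline{F(M_\mu)}.
\end{equation}
Let $M$ be a matroid of type $\lambda$ on $E$. Then there are matroids $K_\mu$
of type $\mu$ on $E$, one for each member of $J$, such that
$Q(M)=\bigcup_{\mu\in J}Q(K_\mu)$ is a decomposition. Moreover,
$\ell(\lambda)-2=\sum_{\mu\in J}(\ell(\mu)-2)$.
\end{theorem}

We prepare for the proof with three lemmas. The first two turn
\eqref{eqn:relation} into equations between multiplicities of parts.

\begin{lemma}[{cf.\ \cite{lw}, \cite[Section 4]{pr}}]\label{lem:theta}
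There is an algebra morphism $\theta:\Qsym\to\bQ[z]$ that sends $\frakm$ into
$z\bQ[z]$ and satisfies $\theta(F(P))=z^{|\Min(P)|}$ for every strictly labeled
poset $P$.
\end{lemma}

\begin{proof}
Let $p_f(z,t)=f(z-1,-1,\ldots,-1,0,0,\ldots)$, where $-1$ occurs $t$ times. If
$\alpha$ has $m\ge1$ parts, then
\[ p_{\xx^\alpha}(z,t)=(-1)^{|\alpha|}
\left[\binom tm+(1-z)^{\alpha_1}\binom t{m-1}\right]. \]
So $p_f$ is a polynomial in $z$ and $t$, and $\theta(f)=p_f(z,-1)$ defines an
algebra morphism. Since $\binom{-1}{j}=(-1)^j$, each $\theta(\xx^\alpha)$ with
$m\ge1$ vanishes at $z=0$.

For the last claim, which is trivial for the empty poset, use induction on
$|P|$. Classifying $P$-partitions by the set $A=\sigma^{-1}(1)$ gives
\[ p_{F(P)}(z,t)=\sum_{A\subseteq\Min(P)}(z-1)^{|A|}\,p_{F(P-A)}(1,t). \]
Put $t=-1$. By induction $p_{F(P-A)}(1,-1)=1$ for $A\ne\emptyset$, so
$\theta(F(P))$ is $z^{|\Min(P)|}$ plus a constant. The constant is zero because
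$F(P)\in\frakm$.
\end{proof}

Let $\chi_k(f)$ be the coefficient of $z$ in $\theta(f_k)$, where $f_k$ is the
component of $f$ of degree $k$. Then $\chi_k$ vanishes on $\frakm^2$. For
strictly labeled $P$, the value $\chi_k(F(P))$ is $1$ if $P$ has $k$ elements
and a unique minimal element, and $0$ otherwise. For $0<k<n$ define
\[ \varphi_k=(\chi_k\otimes\chi_{n-k})\circ\Delta . \]

\begin{lemma}\label{lem:phi}
\textup{(a)} The functionals $\varphi_k$ and $\varphi_{n-k}$ agree on $\frakm^2$.

\noindent\textup{(b)} If $M$ is a loopless rank two matroid of type
$\lambda\vdash n$, then $\varphi_k(F(M))=k(n-k)\,m_k(\lambda)$.
\end{lemma}

\begin{proof}
(a) Let $f,g\in\frakm$. By \eqref{eqn:primitive}, $\Delta(fg)$ is
$f\otimes g+g\otimes f$ plus terms with a tensor factor in $\frakm^2$. Hence
$\varphi_k(fg)=\chi_k(f)\chi_{n-k}(g)+\chi_k(g)\chi_{n-k}(f)$, which is
unchanged when $k$ is replaced by $n-k$.

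(b) By \eqref{eqn:coproduct}, $\varphi_k(F(P_B))$ counts the $k$-element ideals
$I$ such that $I$ and $P_B-I$ each have a unique minimal element. Such an ideal
contains just one element of $B$. Say $B=\{e,e'\}$ and $I\cap B=\{e\}$, and let
$C$ be the class of $e$. The elements of $C$ lie weakly above $e$ and not above
$e'$, and all other elements lie weakly above $e'$. So the ideals with
$I\cap B=\{e\}$ are the sets with $e\in I\subseteq C$, and for these
$\Min(I)=\{e\}$ and $\Min(P_B-I)=\{e'\}\cup(C-I)$. The condition is therefore
$I=C$. Thus $\varphi_k(F(P_B))$ counts the classes of size $k$ that meet $B$,
and each class of size $k$ meets $k(n-k)$ bases.
\end{proof}

Put $d_k(\lambda)=m_k(\lambda)-m_{n-k}(\lambda)$. Applying
$\varphi_k-\varphi_{n-k}$ to \eqref{eqn:relation} and dividing by $k(n-k)$ gives
\begin{equation}\label{eqn:d}
d_k(\lambda)=\sum_{\mu\in J}d_k(\mu)\qquad(0<k<n).
\end{equation}
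The third lemma finds a cell that can be cut off.

\begin{lemma}\label{lem:greedy}
Suppose that \eqref{eqn:d} holds, where $\lambda\vdash n$ has at least two parts
and each member of $J$ is a partition of $n$ with at least three parts.
\begin{enumerate}
\item[\textup{(a)}] If $\mu=(\mu_1\ge\cdots\ge\mu_s)$ is a member of $J$ with
$\mu_1$ as large as possible, then $\lambda$ contains the multiset
$\{\mu_2,\ldots,\mu_s\}$.
\item[\textup{(b)}] $J$ is empty if and only if $\ell(\lambda)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k=\mu_i$ with $i\ge2$. Since $s\ge3$, we have $n-k>\mu_1$, so $n-k$ is
not a part of any member of $J$. Therefore
\[ m_k(\lambda)\ge d_k(\lambda)=\sum_{\nu\in J}m_k(\nu)\ge m_k(\mu). \]

(b) If $J$ is nonempty, then by (a) $\lambda$ contains at least two parts whose
sum is less than $n$, so $\ell(\lambda)\ge3$. Conversely, if $\ell(\lambda)\ge3$
and $k$ is its smallest part, then $n-k$ is not a part. So $d_k(\lambda)>0$ and
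$J$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
We derive the conclusion from \eqref{eqn:d} by induction on $|J|$. By Lemma
\ref{lem:greedy}, $J$ is nonempty. Choose $\mu$ as in that lemma, and let $A$ be
a union of $s-1$ classes of $M$ of sizes $\mu_2,\ldots,\mu_s$. Cut $Q(M)$ as in
\eqref{eqn:cut}. The matroid $K_\mu=M^+$ has type $\mu$, and the type $\lambda'$
of $M^-$ satisfies
\begin{equation}\label{eqn:multisets}
\lambda'\sqcup\mu=\lambda\sqcup\{\mu_1,\,n-\mu_1\}.
\end{equation}
The pair $\{\mu_1,n-\mu_1\}$ contributes nothing to any $d_k$, so \eqref{eqn:d}
holds for $\lambda'$ and $J'=J-\{\mu\}$.

If $J'$ is empty, then $\ell(\lambda')=2$ by Lemma \ref{lem:greedy}(b). So $E-A$
is a class of $M$, and $M=K_\mu$ as required. Otherwise $\ell(\lambda')\ge3$,
and induction provides a decomposition $Q(M^-)=\bigcup_{\nu\in J'}Q(K_\nu)$.
Adding $Q(K_\mu)$ gives a covering of $Q(M)$, and \eqref{eqn:multisets} gives
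the formula for $\ell(\lambda)-2$.

It remains to check that $Q(K_\mu)$ meets each $Q(K_\nu)$, $\nu\in J'$, in a
common face. Since $u(A)\le1$ on $Q(K_\nu)$, the set $A$ lies in a single class
$C$ of $K_\nu$. A point of both polytopes has $1\le u(A)\le u(C)\le1$, so it
belongs to
\[ G=\{u\ge0:\ u(E)=2,\ u(A)=1,\ u(C-A)=0\}. \]
Conversely, on $G$ each of the sets $A$, $E-A$, $C$, and $E-C$ has coordinate
sum $1$. Every class of $K_\mu$ or $K_\nu$ lies in one of these sets, so $G$
lies in both polytopes by \eqref{eqn:Q}. Thus $G$ is their intersection. It is a
face of each, because neither $u(A)-1$ nor $u(C-A)$ changes sign on either
polytope.
\end{proof}

\begin{example}
Let $\lambda=111111$ and $J=\{411,411,321,321\}$. Cutting off $411$, $411$, and
$321$ in turn leaves matroids of types $21111$, $2211$, and $321$.
\end{example}

The remaining rank two results of \cite{luoto}, Proposition 6.6 and Corollary
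6.7 there, now follow quickly.

\begin{corollary}\label{cor:injective}
Rank two matroids are determined up to isomorphism by $F(M)$, and connected ones
by $\overline{F(M)}$.
\end{corollary}

\begin{proof}
The second claim is Theorem \ref{thm:geom} with $|J|=1$. For the first, suppose
that $M$ has $j$ loops. Then $\theta(F(M))$ is a positive multiple of $z^{2+j}$,
which determines $j$. Dividing $F(M)$ by $L_1^j$ in the domain $\Qsym$ deletes
the loops, and Lemma \ref{lem:phi}(b) then gives the type.
\end{proof}

\begin{corollary}
The semigroup generated by the $\overline{F(M_\lambda)}$ with $\lambda\vdash n$
and $\ell(\lambda)\ge3$ has as its Hilbert basis the distinct elements indexed
by the partitions with three parts.
\end{corollary}

\begin{proof}
These elements are distinct by Corollary \ref{cor:injective}, and they are
nonzero and irreducible by the last formula of Theorem \ref{thm:geom}. If $M$
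has four or more classes, let $A$ be the union of two of them. Then $M^+$ and
$M^-$ are connected and have fewer classes than $M$. Their polytopes meet in
$Q(M^0)$, where $M^0$ has classes $A$ and $E-A$. The valuation property
\cite[Section 7]{bjr} gives $F(M)=F(M^+)+F(M^-)-F(M^0)$, and
$F(M^0)\in\frakm^2$ because $M^0$ is a direct sum. By induction, the elements
indexed by partitions with three parts generate the semigroup.
\end{proof}

\section{Additional observations}\label{sec:observations}

\subsection{The coefficients of $F(M)$}

An ordering of $E$ extends $P_B$ exactly when each element outside $B$ is
spanned by the elements of $B$ that precede it. Equivalently, $B$ is the set of
elements at which the rank of the initial segments increases. So every ordering
extends exactly one $P_B$, and its color word is its sequence of rank
increments. By Lemma \ref{lem:volume}, for loopless $M$ the coefficient of
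$N_\alpha$ in $F(M)$ is
\[ \frac1{\alpha!}\,
\#\{\text{orderings of $E$ with rank increments }w(\alpha)\}. \]
These counts are the coefficients of Derksen's invariant $\mathcal G(M)$, which
he showed to specialize to $F(M)$ \cite{derksen}. For loopless matroids, then,
that specialization sends the symbol of the word $w(\alpha)$ to
$N_\alpha/\alpha!$.

\subsection{Comparison with shuffle bases}

Novelli and Thibon \cite{nt} construct bases of $\Qsym$ that multiply by
shuffling binary words. Theorem \ref{thm:product} says that
$\{N_\alpha/\alpha!\}$ is a basis of this kind. Their words end with the
distinguished letter, whereas ours begin with it.

\end{document}
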